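\documentclass[11pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\nd}{\overline{\deg}}

\begin{document}

\title{Minimising the number of edges in triangles and cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For all $n$, $e$ and $r \ge 2$, we determine the least number of edges that lie in copies of $K_{r+1}$ in a graph with $n$ vertices and $e$ edges, and we describe all graphs that attain it. The case $r = 2$ proves in full a conjecture of F\"uredi and Maleki, whose numerical part was proved for large $n$ by Gruslys and Letzter. The case $r \ge 3$ solves a problem of Gruslys and Letzter.
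\end{abstract}

\section{Introduction}

By Mantel's theorem \cite{mantel}, triangles are unavoidable in an $n$-vertex graph once it has more than $\floor{n^2/4}$ edges. More generally, Tur\'an \cite{turan} showed that $K_{r+1}$ is unavoidable once there are more than $t_r(n)$ edges, where $t_r(n)$ is the number of edges in the balanced complete $r$-partite graph $T_r(n)$. Much work has gone into counting the cliques that appear beyond this threshold; see, for example, Lov\'asz and Simonovits \cite{ls}, Razborov \cite{razborov}, Reiher \cite{reiher}, and Liu, Pikhurko and Staden \cite{lps}.

Here we count the edges that these cliques cover. Call an edge \emph{triangular} if some triangle contains it. Erd\H{o}s, Faudree and Rousseau \cite{efr} showed that $\floor{n^2/4}+1$ edges force $2\floor{n/2}+1$ triangular edges, and that this is sharp. For denser graphs, F\"uredi and Maleki \cite{fm} proposed the following construction. Take disjoint sets $A, B, C$ of sizes $a, b, c$, make $A$ a clique, join $B$ completely to $A \cup C$, and add no other edges. The resulting graph is denoted by $G(a,b,c)$. None of the $bc$ edges between $B$ and $C$ is triangular.

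\begin{conj}[F\"uredi and Maleki \cite{fm}] \label{conj:fm}
Let $\floor{n^2/4} < e \le \binom n2$, and let $G$ have the fewest triangular edges among all graphs with $n$ vertices and $e$ edges. Then $G$ can be obtained from some $G(a,b,c)$ by deleting at most $a-2$ edges, in such a way that its non-triangular edges are precisely the $bc$ edges between $B$ and $C$.
\end{conj}

The numerical part of the conjecture is its consequence that the minimum equals
\[
g(n,e) = \min\Big\{ e - bc \;:\; a+b+c = n,\ \binom a2 + b(a+c) \ge e \Big\},
\]
where $a, b, c$ range over the non-negative integers. Using a symmetrisation method, F\"uredi and Maleki proved the lower bound $g(n,e) - 3n/2$. They also noted that the conjecture can be verified when $n \le 8$ or $e \ge \binom n2 - (3n-13)$. Gruslys and Letzter removed the error term for large graphs.

\begin{thm}[Gruslys and Letzter \cite{gl}] \label{thm:gl}
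There is $n_0$ such that, if $n \ge n_0$ and $e > \floor{n^2/4}$, then every graph with $n$ vertices and $e$ edges has at least $g(n,e)$ triangular edges.
\end{thm}

Their proof does not give a value for $n_0$, and it does not identify all the minimisers. To our knowledge, Theorem~\ref{thm:gl} is the strongest result on the conjecture so far; for a spectral version of the question, see Li, Feng and Peng \cite{lfp}. We settle the conjecture completely.

\begin{thm} \label{thm:triangle}
Conjecture~\ref{conj:fm} holds for all $n$ and $e$.
\end{thm}

Gruslys and Letzter \cite{gl} also asked for the corresponding result for larger cliques. They suggested that the extremal graphs arise from a complete multipartite graph by placing a clique inside one part. We are not aware of an earlier answer to this question, even an asymptotic one. We show that their prediction is correct for every clique and every $n$.

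For $r \ge 2$, let $G_r(a,b,c)$ be obtained from $G(a,b,c)$ by placing a copy of $T_{r-1}(b)$ on $B$. Thus $G_2(a,b,c) = G(a,b,c)$, and
\[
e(G_r(a,b,c)) = \binom a2 + b(a+c) + t_{r-1}(b).
\]
Given $r$, $n$ and $e \le \binom n2$, we call a triple $(a,b,c)$ of non-negative integers \emph{feasible} if $a+b+c = n$ and $e(G_r(a,b,c)) \ge e$. For instance, $(n,0,0)$ is feasible. Let $f_r(n,e)$ be the largest value of $bc$ over all feasible triples, and call a feasible triple \emph{optimal} if it attains this value. Our main result is the following.

\begin{thm} \label{thm:main}
Let $r \ge 2$ and $t_r(n) < e \le \binom n2$. Among all graphs with $n$ vertices and $e$ edges, the minimum number of edges that lie in copies of $K_{r+1}$ is $e - f_r(n,e)$.

A graph $G$ with $n$ vertices and $e$ edges attains this minimum if and only if, for some optimal triple $(a,b,c)$, its vertex set can be partitioned into (possibly empty) sets $A, B, C$ of sizes $a, b, c$ such that $G[B]$ is $(r-1)$-partite and every vertex of $C$ has neighbourhood exactly $B$.
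\end{thm}

For $e \le t_r(n)$ the minimum is of course $0$. Just above the threshold we obtain a closed formula, which for $r=2$ is the theorem of Erd\H{o}s, Faudree and Rousseau.

\begin{cor} \label{cor:efr}
Let $n > r \ge 2$ and $b_0 = \floor{(r-1)n/r}$. Every $n$-vertex graph with more than $t_r(n)$ edges has at least $t_{r-1}(b_0) + 2b_0 + 1$ edges that lie in copies of $K_{r+1}$. This is attained by adding an edge to a largest part of $T_r(n)$.
\end{cor}

\subsection{Structure of the paper}

In Section~\ref{sec:overview} we reduce Theorem~\ref{thm:main} to three propositions and explain the idea behind them. Section~\ref{sec:tools} collects notation, a few identities and the classical results that we need. The propositions are proved in Sections~\ref{sec:non-edges}, \ref{sec:free} and~\ref{sec:structure}. We deduce Theorem~\ref{thm:triangle} and Corollary~\ref{cor:efr} in Section~\ref{sec:consequences}, and close with some remarks in Section~\ref{sec:conclusion}.

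\section{Overview} \label{sec:overview}

From now on $r \ge 2$ is fixed. We call an edge of a graph $G$ \emph{free} if it lies in no copy of $K_{r+1}$, and we write $f(G)$ for the number of free edges. So our task is to maximise $f(G)$. A set of vertices is \emph{$K_r$-free} if it spans no copy of $K_r$.

The proofs in \cite{fm,gl} modify the graph until it resembles the construction. We instead read the right triple directly off the graph. Given an $n$-vertex graph $G$, let $\nu$ be the largest size of a matching of free edges, and let $\beta$ be the largest size of a $K_r$-free set. The \emph{triple of $G$} is defined by
\begin{equation} \label{eq:triple}
c = \nu, \qquad b = \max\{\beta,\ (r-1)(\nu+1)\}, \qquad a = n-b-c.
\end{equation}
These numbers are integers from the outset, so no rounding errors arise. The first two propositions show that $G_r(a,b,c)$ is at least as good as $G$ in both respects.

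\begin{prop} \label{prop:edges}
Let $G$ be an $n$-vertex graph with $e(G) > t_r(n)$, and let $(a,b,c)$ be its triple. Then $a \ge 2$ and $e(G) \le e(G_r(a,b,c))$.
\end{prop}

\begin{prop} \label{prop:free}
Let $G$ be a graph with triple $(a,b,c)$. Then $f(G) \le bc$. If equality holds, then there is a set $C$ of $c$ vertices that spans no free edge, and each of whose vertices is incident with exactly $b$ free edges.
\end{prop}

The third proposition describes the case of equality.

\begin{prop} \label{prop:structure}
Let $G$ be a graph with $n$ vertices and $e > t_r(n)$ edges, and suppose that $f(G) = f_r(n,e) > 0$. Then the triple $(a,b,c)$ of $G$ is optimal. Moreover, there are disjoint sets $B, C \subseteq V(G)$ of sizes $b, c$ such that $G[B]$ is $(r-1)$-partite and every vertex of $C$ has neighbourhood exactly $B$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ have $n$ vertices and $e$ edges. Its triple is feasible by Proposition~\ref{prop:edges}, so $f(G) \le f_r(n,e)$ by Proposition~\ref{prop:free}.

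Suppose that $G$ has a partition as in the theorem. The neighbourhood of a vertex of $C$ is $K_r$-free, so all edges between $B$ and $C$ are free, and hence $f(G) = f_r(n,e)$. Such graphs exist. Indeed, for an optimal triple we have $bc \le t_2(n) \le t_r(n) < e$, so we can delete edges from $G_r(a,b,c)$ until exactly $e$ remain, keeping all edges between $B$ and $C$.

Conversely, suppose that $f(G) = f_r(n,e)$. If this number is $0$, then $(n,0,0)$ is optimal and we take $A = V(G)$. Otherwise Proposition~\ref{prop:structure} gives the partition.
\end{proof}

Proposition~\ref{prop:edges} is the main step. For triangles, the count behind it takes only a few lines. Take a matching $M$ of $c$ non-triangular edges. No vertex is adjacent to both ends of an edge of $M$, so at least $2\binom c2 + c(n-2c)$ non-edges meet $V(M)$. (For $c=2$ this observation appears in \cite{gl}.) A largest independent set has at least $\beta - c$ vertices outside $V(M)$. Since $b = \beta$ or $b = c+1$, the total number of non-edges is at least
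\[
2\binom c2 + c(n-2c) + \binom{b-c}{2} = \binom b2 + \binom c2 + ac,
\]
which is exactly the number of non-edges of $G(a,b,c)$.

For $r \ge 3$ this count breaks down, because the ends of a free edge can have many common neighbours. However, few of these common neighbours lie in any one clique. By averaging over a maximal clique outside $V(M)$, we shall find an unmatched vertex with many non-neighbours, which can then be deleted in an induction. Counting the edges sent to a clique and deleting vertices of small degree are both familiar from proofs of Tur\'an's theorem. The point here is to do so while keeping the matching intact.

\section{Tools} \label{sec:tools}

\subsection{Notation}

We write $m(G)$ for the number of \emph{non-edges} of $G$, that is, of unordered pairs of distinct non-adjacent vertices. The number of non-edges containing a vertex $w$ is denoted by $\nd_G(w)$, or by $\nd(w)$ if $G$ is clear. For an integer $x$ we put $x^+ = \max\{x,0\}$. Note that a free edge of $G$ is also free in every subgraph that contains it.

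\subsection{Classical results}

We use Tur\'an's theorem \cite{turan} in the following form: for $s \ge 1$, a $K_{s+1}$-free graph on $x$ vertices has at most $t_s(x)$ edges, with equality only for $T_s(x)$. We also need the Tutte--Berge formula.

\begin{thm}[Berge \cite{berge}] \label{thm:berge}
Let $H$ be a graph whose largest matching has $c$ edges. Then there is a set $S \subseteq V(H)$ such that the components $H_1, H_2, \ldots$ of $H - S$ satisfy $c = |S| + \sum_i \floor{|V(H_i)|/2}$.
\end{thm}

The next result is used only to describe the minimisers for $r \ge 3$.

\begin{thm}[Brouwer \cite{brouwer}; see also {\cite[Theorem 2.2]{pss}}] \label{thm:brouwer}
Let $s \ge 2$ and $x \ge 2s+1$. Every $K_{s+1}$-free graph with $x$ vertices and at least $t_s(x) - \floor{x/s} + 2$ edges is $s$-partite.
\end{thm}

\subsection{Non-edges of the constructions}

For $s \ge 1$, let $m_s(x) = m(T_s(x))$ if $x \ge 0$, and let $m_s(x) = 0$ if $x < 0$. Note that $m_s(x) = 0$ whenever $x \le s$. Adding one vertex to a smallest part of $T_s(x)$, or one vertex to every part, shows that for $x \ge 0$ we have
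\begin{align}
m_s(x+1) &= m_s(x) + \floor{x/s}, \label{eq:add-one} \\
m_s(x+s) &= m_s(x) + x. \label{eq:add-s}
\end{align}
Iterating \eqref{eq:add-s} gives
\begin{equation} \label{eq:add-ks}
m_s(x+sk) = m_s(x) + kx + s\binom k2 \qquad \text{for } x, k \ge 0.
\end{equation}

For $b, c \ge 0$ with $b + c \le n$, the number of non-edges of $G_r(n-b-c,b,c)$ is
\[
h(n,b,c) = \binom c2 + c(n-b-c) + m_{r-1}(b).
\]
If $a = n-b-c \ge 1$, then
\begin{align}
h(n,b+1,c) - h(n,b,c) &= \floor{b/(r-1)} - c, \label{eq:step-b} \\
h(n,b,c+1) - h(n,b,c) &= a-1. \label{eq:step-c}
\end{align}
Finally, define
\[
\varphi(n,k) = kn - r\binom{k+1}{2} = k(n-rk) + r\binom k2 .
\]
This function satisfies
\begin{equation} \label{eq:phi}
\varphi(n,k) = \varphi(n-1,k) + k \qquad \text{and} \qquad \varphi(n,k) = \varphi(n,k-1) + n - rk.
\end{equation}
Applying \eqref{eq:add-ks} with $s = r$ and with $s = r-1$, respectively, we obtain
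\begin{align}
m_r(n) &= \varphi(n,\floor{n/r}), \label{eq:phi-turan} \\
h(n,b,c) &= \varphi(n,c) + m_{r-1}\big(b-(r-1)c\big) \qquad \text{if } b \ge (r-1)c. \label{eq:h-phi}
\end{align}

\section{Counting non-edges} \label{sec:non-edges}

In this section we prove Proposition~\ref{prop:edges}. We begin with the averaging step.

\begin{lem} \label{lem:clique}
Let $G$ be an $n$-vertex graph, let $M$ be a matching of $k$ free edges, and let $Q$ be a maximal clique of $G - V(M)$. Then
\[
\sum_{w \in Q} \big( \nd(w) + 1 - k \big) \ge n - rk.
\]
\end{lem}

\begin{proof}
The sum $\sum_{w \in Q} (\nd(w)+1)$ counts the pairs $(w,z) \in Q \times V(G)$ with $wz \notin E(G)$, where $z = w$ is allowed. Each of the $n-2k$ vertices $z \notin V(M)$ occurs as the second entry of such a pair: if $z \in Q$ we take $w = z$, and otherwise we use the maximality of $Q$.

Now let $uv \in M$. At most $r-2$ vertices of $Q$ are adjacent to both $u$ and $v$, since $r-1$ of them would form a copy of $K_{r+1}$ with $u$ and $v$. So at least $|Q|-r+2$ of the pairs have second entry $u$ or $v$. Altogether the number of pairs is at least
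\[
n - 2k + k(|Q|-r+2) = n - rk + k|Q|. \qedhere
\]
\end{proof}

The next lemma shows that the non-edges forced by a matching of free edges and by a $K_r$-free set add up just as they do in the construction.

\begin{lem} \label{lem:key}
Let $G$ be an $n$-vertex graph, let $M$ be a matching of $k$ free edges, and let $X$ be a $K_r$-free set. If $n \ge rk$ and $n \ge |X| + k$, then
\[
m(G) \ge \varphi(n,k) + m_{r-1}\big(|X| - (r-1)k\big).
\]
\end{lem}

\begin{proof}
We use induction on $n+k$. If $k = 0$, the statement is Tur\'an's theorem applied to $G[X]$. So let $k \ge 1$, and put
\[
p = n - rk, \qquad x = |X| - (r-1)k.
\]
The two assumptions on $n$ say precisely that $p \ge x^+$. We must show that $m(G) \ge \varphi(n,k) + m_{r-1}(x)$.

Suppose first that $p = x^+$. We have $m_{r-1}(x+r-1) \ge m_{r-1}(x) + x^+$; this is \eqref{eq:add-s} if $x \ge 0$, and is trivial otherwise. Discard one edge from $M$, keeping $G$ and $X$ as they are. The induction hypothesis and \eqref{eq:phi} give
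\[
m(G) \ge \varphi(n,k-1) + m_{r-1}(x+r-1) \ge \varphi(n,k) - p + m_{r-1}(x) + x^+ = \varphi(n,k) + m_{r-1}(x).
\]

Now suppose that $p > x^+$, which means that $n-1 \ge rk$ and $n-1 \ge |X|+k$. Let
\[
\ell = m_{r-1}(x) - m_{r-1}(x-1).
\]
Then $\ell = \floor{(x-1)/(r-1)}$ if $x \ge 1$, by \eqref{eq:add-one}, and $\ell = 0$ otherwise. In both cases $0 \le (r-1)\ell \le x^+$.

\begin{claim} \label{claim:vertex}
There is a vertex $w \notin V(M)$ such that either $w \notin X$ and $\nd(w) \ge k$, or $w \in X$ and $\nd(w) \ge k + \ell$.
\end{claim}

\begin{proof}
Since $n > rk \ge 2k$, the graph $G - V(M)$ has a vertex. Let $Q$ be a maximal clique in it. If the claim fails, then $\nd(w)+1-k$ is at most $0$ for $w \in Q \setminus X$, and at most $\ell$ for $w \in Q \cap X$. As $X$ is $K_r$-free, $|Q \cap X| \le r-1$. Hence
\[
\sum_{w \in Q} \big(\nd(w)+1-k\big) \le (r-1)\ell \le x^+ < p,
\]
contrary to Lemma~\ref{lem:clique}.
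\end{proof}

Take $w$ as in Claim~\ref{claim:vertex}. The induction hypothesis applies to the graph $G - w$, the matching $M$ and the set $X \setminus \{w\}$, and we have $m(G) = m(G-w) + \nd(w)$. If $w \notin X$, we get
\[
m(G) \ge \varphi(n-1,k) + m_{r-1}(x) + k.
\]
If $w \in X$, we get
\[
m(G) \ge \varphi(n-1,k) + m_{r-1}(x-1) + k + \ell.
\]
By \eqref{eq:phi} and the definition of $\ell$, both right-hand sides equal $\varphi(n,k) + m_{r-1}(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edges}]
We are given that $m(G) < m_r(n)$. Let $X$ be a $K_r$-free set of size $\beta$. We first check that Lemma~\ref{lem:key} can be applied to $X$ with $k = c$.

If $c \ge \floor{n/r}$, apply Lemma~\ref{lem:key} to a matching of $\floor{n/r}$ free edges and the empty set. By \eqref{eq:phi-turan}, this gives $m(G) \ge m_r(n)$, a contradiction. Hence $r(c+1) \le n$.

If $\beta + c > n$, put $k = n - \beta$, so that $0 \le k < c$. Then $rk \le n$, and therefore $\beta \ge (r-1)k$. Applying Lemma~\ref{lem:key} to a matching of $k$ free edges and the set $X$, and using \eqref{eq:h-phi}, we find that $m(G) \ge h(n,\beta,k)$. But $h(n,\beta,k)$ is the number of non-edges of the $r$-partite graph $G_r(0,\beta,k)$, so it is at least $m_r(n)$. This is again a contradiction. Hence $\beta + c \le n$.

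These two inequalities imply that $b + c \le n$, that is, $a \ge 0$. They also allow us to apply Lemma~\ref{lem:key} with $k = c$, which gives
\[
m(G) \ge \varphi(n,c) + m_{r-1}\big(\beta - (r-1)c\big) = \varphi(n,c) + m_{r-1}\big(b - (r-1)c\big) = h(n,b,c).
\]
The first equality holds because either $b = \beta$, or $\beta < b = (r-1)(c+1)$ and both terms $m_{r-1}(\cdot)$ vanish. The second is \eqref{eq:h-phi}. Thus $e(G) \le e(G_r(a,b,c))$. Finally, if $a \le 1$, then $G_r(a,b,c)$ is $r$-partite and so $e(G) \le t_r(n)$. Therefore $a \ge 2$.
\end{proof}

\section{Counting free edges} \label{sec:free}

To prove Proposition~\ref{prop:free}, we bound the number of free edges in terms of their maximum degree and their matching number. This is a standard use of the Tutte--Berge formula, in the spirit of Chv\'atal and Hanson \cite{ch}.

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Let $H$ be the spanning subgraph of $G$ formed by the free edges. For every vertex $u$, the set $N_H(u)$ is $K_r$-free in $G$, since a copy of $K_r$ in it would extend through $u$ to a copy of $K_{r+1}$ containing a free edge. So $H$ has maximum degree at most $\beta \le b$.

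Take $S$ and $H_1, H_2, \ldots$ as in Theorem~\ref{thm:berge}, and put $c_i = \floor{|V(H_i)|/2}$. Then $c = |S| + \sum_i c_i$, and at most $b|S|$ edges of $H$ meet $S$. We claim that $e(H_i) \le bc_i$ for every $i$. This is clear if $c_i = 0$, so assume that $c_i \ge 1$.
\begin{itemize}
\item If $r \ge 3$, then $b \ge 2c+2$, so $e(H_i) \le \binom{2c_i+1}{2} = c_i(2c_i+1) < bc_i$.
\item If $r = 2$, then $H_i$ is triangle-free and $b \ge c+1$. By Tur\'an's theorem, $e(H_i) \le c_i(c_i+1) \le bc_i$. Equality throughout requires that $c_i = c$, $b = c+1$ and $H_i \cong K_{c,c+1}$.
\end{itemize}
Summing, we obtain $f(G) = e(H) \le b|S| + b\sum_i c_i = bc$.

Suppose that $f(G) = bc$, so that all these bounds are attained. If some $c_i$ is positive, then $b = c+1$ and $H$ consists of a copy of $K_{c,c+1}$ and isolated vertices. We then take $C$ to be the smaller side of this copy. Otherwise $|S| = c$ and exactly $b|S|$ edges of $H$ meet $S$. This forces $S$ to be independent in $H$ and all its vertices to have degree $b$ in $H$, so we take $C = S$.
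\end{proof}

\section{Structure of the minimisers} \label{sec:structure}

In this section we prove Proposition~\ref{prop:structure}. The idea is that a minimiser has only slightly fewer edges than $G_r(a,b,c)$, since otherwise a better triple would be feasible, whereas any departure from the claimed structure costs more edges than that. We need one simple lemma, which uses the cloning operation of Zykov \cite{zykov}.

\begin{lem} \label{lem:clone}
Let $F$ be a $K_r$-free graph on $b$ vertices. Then every vertex $z$ of $F$ satisfies
\[
m(F) + \nd_F(z) \ge m_{r-1}(b) + \floor{b/(r-1)} - 1.
\]
\end{lem}

\begin{proof}
Add to $F$ a new vertex with the same neighbourhood as $z$. The new graph is $K_r$-free, and it has $b+1$ vertices and $m(F) + \nd_F(z) + 1$ non-edges. The lemma now follows from Tur\'an's theorem and \eqref{eq:add-one}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
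By Propositions~\ref{prop:edges} and~\ref{prop:free}, the triple $(a,b,c)$ of $G$ is feasible, $a \ge 2$, and
\[
f(G) \le bc \le f_r(n,e) = f(G).
\]
So the triple is optimal, $f(G) = bc$ and $c \ge 1$. Put
\[
q = \floor{b/(r-1)}, \qquad \sigma = m(G) - h(n,b,c) \ge 0.
\]
Since $(b+1)c > bc$, the triple $(a-1,b+1,c)$ is not feasible, that is, $m(G) < h(n,b+1,c)$. By \eqref{eq:step-b},
\begin{equation} \label{eq:slack}
\sigma \le q - c - 1 \le q-2.
\end{equation}

Let $C$ be the set given by Proposition~\ref{prop:free}. For $u \in C$, let $B_u$ be the set of vertices joined to $u$ by a free edge. Then $|B_u| = b$ and $B_u \cap C = \emptyset$. As in the proof of Proposition~\ref{prop:free}, the set $B_u$ is $K_r$-free.

\begin{claim} \label{claim:nbhd}
For every $u \in C$, the neighbourhood of $u$ in $G$ is $B_u$.
\end{claim}

\begin{proof}
Suppose that $u$ has a neighbour $z \notin B_u$. The set $B_u \cup \{z\}$ has $b+1 > \beta$ vertices, so it spans a copy of $K_r$. As $r \ge 2$, this copy contains some $y \in B_u$. Adding $u$, we get a copy of $K_{r+1}$ that contains the free edge $uy$, which is impossible.
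\end{proof}

It follows that $C$ is independent in $G$, and that exactly $\binom c2 + c(n-b-c)$ non-edges meet $C$. By the definitions of $h$ and $\sigma$,
\begin{equation} \label{eq:outside}
m(G - C) = m_{r-1}(b) + \sigma.
\end{equation}

\begin{claim} \label{claim:same}
The sets $B_u$ with $u \in C$ are all equal.
\end{claim}

\begin{proof}
Choose $u \in C$ so that $m(G[B_u])$ is as large as possible, and suppose that $B_v \ne B_u$ for some $v \in C$. The two sets have the same size, so there is a vertex $z \in B_v \setminus B_u$. Let $F = G[B_v]$. No non-edge containing $z$ lies inside $B_u$. Hence, by the choice of $u$ and Lemma~\ref{lem:clone},
\[
m(G-C) \ge m(G[B_u]) + \nd_F(z) \ge m(F) + \nd_F(z) \ge m_{r-1}(b) + q - 1.
\]
This contradicts \eqref{eq:slack} and \eqref{eq:outside}.
\end{proof}

Denote the common set by $B$. It remains to show that the $K_r$-free graph $G[B]$ is $(r-1)$-partite. This is immediate if $r = 2$, so let $r \ge 3$. By \eqref{eq:outside}, we have $e(G[B]) \ge t_{r-1}(b) - \sigma$. If $\sigma = 0$, then $G[B] \cong T_{r-1}(b)$ by Tur\'an's theorem. If $\sigma \ge 1$, then \eqref{eq:slack} gives $q \ge 3$, so $b \ge 3(r-1) \ge 2(r-1)+1$. It also gives $e(G[B]) \ge t_{r-1}(b) - q + 2$. Thus $G[B]$ is $(r-1)$-partite by Theorem~\ref{thm:brouwer}.
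\end{proof}

\section{Two consequences} \label{sec:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Let $r = 2$ and let $G$ be a minimiser. Note that $n \ge 3$. By Theorem~\ref{thm:main}, $G$ has exactly $e - f_2(n,e) = g(n,e)$ triangular edges.

If $f_2(n,e) = 0$, then the triple $(n-2,1,1)$ is not feasible, so $m(G) < h(n,1,1) = n-2$. Thus $G$ is obtained from $G(n,0,0) = K_n$ by deleting fewer than $n-2$ edges, and it has no non-triangular edges, as required.

Otherwise, let $(a,b,c)$ be the triple of $G$, and take $B$ and $C$ from Proposition~\ref{prop:structure}. Then $G$ is a spanning subgraph of $G(a,b,c)$ that contains all edges between $B$ and $C$. These edges are non-triangular, and there are no other non-triangular edges because $f(G) = bc$. Since $a \ge 2$ and $b(c+1) > bc$, the triple $(a-1,b,c+1)$ is not feasible. By \eqref{eq:step-c}, the number $m(G) - h(n,b,c)$ of deleted edges is therefore at most $a-2$.
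\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:efr}]
Put $y = \ceil{n/r} = n - b_0$, so that $t_r(n) = t_{r-1}(b_0) + yb_0$. Let $G$ be an $n$-vertex graph with $e(G) > t_r(n)$, and let $(a,b,c)$ be its triple. By \eqref{eq:triple} and Proposition~\ref{prop:edges},
\[
(r-1)(c+1) + c \le b + c \le n-2.
\]
Hence $r(c+1) \le n-1$, which gives $c \le y-2$. The function $x \mapsto x(n-2-x)$ is increasing for $x \le (n-2)/2$, and $y - 2 \le (n-2)/2$. So, by Proposition~\ref{prop:free},
\[
f(G) \le bc \le c(n-2-c) \le (y-2)b_0.
\]
It follows that at least $t_r(n) + 1 - (y-2)b_0 = t_{r-1}(b_0) + 2b_0 + 1$ edges lie in copies of $K_{r+1}$. Adding an edge to a largest part of $T_r(n)$ produces $G_r(2,b_0,y-2)$. This graph has $t_r(n)+1$ edges, at least $(y-2)b_0$ of which are free, so it attains the bound.
\end{proof}

\section{Concluding remarks} \label{sec:conclusion}

Corollary~\ref{cor:efr} shows that triangles are exceptional among cliques. One edge above the Tur\'an threshold forces only about $n$ triangular edges. For fixed $r \ge 3$, it forces $\frac{(r-1)(r-2)}{2r^2}n^2 + O(n)$ edges into copies of $K_{r+1}$; for $K_4$ this is about $n^2/9$.

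For $r \ge 3$, the parts of $G[B]$ in Theorem~\ref{thm:main} need not be balanced. For example, let $r = 3$, $n \ge 10$ and $e = \binom n2 - n$. We have $h(n,b,2) \ge 2n-9 > n$ for every $b$, so by \eqref{eq:step-c} no triple with $c \ge 2$ is feasible. Since $h(n,6,1) = n-1$ and $h(n,7,1) = n+1$, it follows from \eqref{eq:step-b} that the only optimal triple is $(n-7,6,1)$. Replacing the copy of $K_{3,3}$ on $B$ in $G_3(n-7,6,1)$ by $K_{2,4}$ gives a minimiser with exactly $e$ edges.

The same question can be asked with any graph $F$ in place of a clique \cite{fm,gl}, and we have not addressed it. For odd cycles of length at least five the extremal graphs look quite different; see Grzesik, Hu and Volec \cite{ghv}. Our argument uses the fact that every copy of $K_{r-1}$ in the common neighbourhood of two adjacent vertices completes a copy of $K_{r+1}$. This suggests the following as a next case.

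\begin{prob}
Let $F$ be a graph with chromatic number $r+1 \ge 3$ in which every edge lies in a copy of $K_{r+1}$. For large $n$ and $e > \mathrm{ex}(n,F)$, determine exactly the least number of edges that lie in copies of $F$ in a graph with $n$ vertices and $e$ edges.
\end{prob}

\end{document}
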